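# Derived subgroups and minimal non-abelian subgroups of $\mathcal A_t$-groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $\mathcal A_t$-group is a finite $p$-group having a non-abelian subgroup of index $p^{t-1}$ but none of index $p^t$. Zhang, Zhao, Li and Shen classified the $\mathcal A_3$-groups and obtained numerical bounds from their list. We find the best possible bounds for every $p$ and $t$. The largest order of the derived subgroup is $p^{\lfloor 3t/2\rfloor}$, except that it is $2^{\lfloor 3(t-1)/2\rfloor}$ when $p=2$ and $t\ge3$. The least number of minimal non-abelian subgroups is $(t-2)(p^2-1)+p$ for $t\geq 4$. The largest number is determined asymptotically.

**MSC** 20D15

## 1 Introduction

The non-abelian $p$-groups nearest to abelian groups are the minimal non-abelian ones, determined by Rédei [8]. Berkovich and Janko [3] made them the first level of a hierarchy. A finite $p$-group $G$ is an *$\mathcal A_t$-group* if the largest index of a non-abelian subgroup of $G$ is $p^{t-1}$. The number of $\mathcal A_1$-subgroups of $G$ is denoted by $\alpha_1(G)$.

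The $\mathcal A_2$-groups are known, see [3, 4, 11]. Zhang, Zhao, Li and Shen [12] listed the $\mathcal A_3$-groups and concluded that they satisfy
$$p^2\le\alpha_1(G)\le p^4+p^3+p^2+p .$$
They also proved that $\mathcal A_3$-groups have class at most $4$, and that $\exp(G')\le p^t$ for an $\mathcal A_t$-group with $G'$ regular. For the order of $G'$, the best earlier bounds known to us are $p^4$ for $t=3$ and $p^6$ for $t=4$ [4, §72].

Every non-abelian $p$-group is an $\mathcal A_t$-group for some $t$, so lists cannot be expected for all $t$. The following questions, however, make sense for all $t$.

**Problem 1.** *How large can the derived subgroup of an $\mathcal A_t$-group be?*

**Problem 2.** *How few, and how many, $\mathcal A_1$-subgroups can an $\mathcal A_t$-group have?*

We solve Problem 1 and the first half of Problem 2 exactly, and the second half asymptotically.

**Theorem A.** *The maximum of $|G'|$ over all $\mathcal A_t$-groups $G$ is $p^{\lfloor3t/2\rfloor}$ if $p>2$ or $t\le2$, and is $2^{\lfloor3(t-1)/2\rfloor}$ if $p=2$ and $t\ge3$.*

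**Theorem B.** *Let $t\ge2$. The minimum of $\alpha_1(G)$ over all $\mathcal A_t$-groups $G$ is $(t-2)(p^2-1)+p$ if $t\ne3$, and is $p^2$ if $t=3$. The maximum is less than $p^{2t+1}/((p-1)(p^2-1))$, and its ratio to this number tends to $1$ as $t\to\infty$.*

**Theorem C.** *An $\mathcal A_t$-group $G$ satisfies $c(G)\le t+1$, $\exp(G')\le p^t$ and $|G:Z(G)|\le p^{2t}$. Each bound is attained for all $p$ and $t$.*

We do not classify $\mathcal A_t$-groups for $t\ge4$, and the exact maximum of $\alpha_1$ remains open for those $t$. The classification of $\mathcal A_3$-groups is not used in the proofs.

Section 3 contains Theorem C and the main tool, which compares $G$ with $G/\Omega_1(G')$. Theorems A and B are proved in Sections 4 and 5.

## 2 Preliminaries

Groups are finite $p$-groups unless stated otherwise. We write $c(G)$ for the class, $d(G)$ for the minimal number of generators, and $G_i$ for the terms of the lower central series. Put
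$$K(G)=\Phi(G')G_3,\qquad g(G)=\log_p|G'| .$$
Put $t(G)=t$ if $G\in\mathcal A_t$, and $t(G)=0$ if $G$ is abelian. For non-abelian $H\le G$ we have $t(G)\ge t(H)+\log_p|G:H|$. As usual,
$$M_p(n,m)=\langle a,b\mid a^{p^n}=b^{p^m}=1,\ a^b=a^{1+p^{n-1}}\rangle\quad(n\ge2),$$
$$M_p(n,m,1)=\langle a,b,c\mid a^{p^n}=b^{p^m}=c^p=1,\ [a,b]=c,\ [c,a]=[c,b]=1\rangle,$$
where in the second group $n\ge m$, and $n\ge2$ if $p=2$. The identity $[x,y^2]=[x,y]^2[x,y,y]$ holds in every group. In a group of class at most $3$,
$$[x^2,y]=[x,y]^2[x,y,x],\qquad [x,y,z][y,z,x][z,x,y]=1.\tag{2.1}$$

**Lemma 2.1** ([8], [10, Lemma 2.2]). *A non-abelian group $S$ is an $\mathcal A_1$-group if and only if $d(S)=2$ and $|S'|=p$, and if and only if $d(S)=2$ and $\Phi(S)=Z(S)$. The $\mathcal A_1$-groups are $Q_8$, $M_p(n,m)$ and $M_p(n,m,1)$.*

Thus an elementary abelian subgroup of $S\in\mathcal A_1$ has order at most $p^3$. If this order occurs, then $S\cong M_p(n,m,1)$ and no generator of $S'$ is a $p$-th power in $S$.

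**Lemma 2.2.**

1. ([5, Theorem 2.3]) *$G$ is metacyclic if and only if $G/K(G)$ is.*
2. ([6]; [4, Theorems 66.1 and 69.1]) *A minimal non-metacyclic group is $C_p^3$, a non-abelian group of order at most $p^4$, or the group (i) of Lemma 2.5. Hence a non-metacyclic group contains $C_p^3$ or a non-abelian subgroup of order at most $p^4$.*
3. ([1, Theorem 44.12]) *A two-generator normal subgroup of $G$ contained in $\Phi(G)$ is metacyclic.*
4. ([7, III.11.9]) *A $2$-group $G$ with $|G:G'|=4$ has cyclic derived subgroup.*
5. (Berkovich, see [12, Lemma 3.1]) *If $G$ is metacyclic, then $t(G)=g(G)$.*

**Lemma 2.3** (see [12, Lemmas 2.7 and 2.8]). *Let $X$ be non-abelian with an abelian maximal subgroup $A$, and let $y\in X\setminus A$. Then $a\mapsto[a,y]$ maps $A$ onto $X'$ with kernel $Z(X)$. Either $A$ is the only abelian maximal subgroup, or there are $p+1$ of them and $|X'|=p$.*

Since $y^p$ centralizes $A$, we have $xx^y\cdots x^{y^{p-1}}=1$ for $x\in X'$. We use the following consequences as part of Lemma 2.3.

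- The group $X'\cap Z(X)$ is elementary abelian.
- If $p=2$, then $y$ inverts $X'$.
- If $p>2$ and $X'$ is cyclic, then $|X'|=p$.
- If $d(X)=2$ and $X\notin\mathcal A_1$, then $A$ is unique and $c(X)\ge3$.

**Lemma 2.4.** *If $G$ is non-abelian and $d(G)=2$, then $|G':K(G)|=p$, and $K(G)=L_1'L_2'$ for any two distinct maximal subgroups $L_1,L_2$.*

**Proof.** The group $G'/K(G)$ is cyclic of order $p$, so $G/K(G)\in\mathcal A_1$ and $L_i'\le K(G)$. By Lemma 2.3, $|G':L_1'L_2'|\le p$. □

**Lemma 2.5** ([11], see [12, Lemma 2.5]). *Let $X$ be a non-metacyclic $2$-group in $\mathcal A_2$ with $|X'|>2$. Then $X'$ is central and elementary abelian, and $X=\langle a,b,d\rangle$ is one of the following groups.*

- (i) $a^4=b^4=1,\ d^2=a^2b^2,\ [a,b]=b^2,\ [d,a]=a^2,\ [d,b]=1$; order $2^5$.
- (ii) $a^{2^m}=b^4=d^2=1,\ [a,b]=a^{2^{m-1}},\ [d,a]=b^2,\ [d,b]=1$; order $2^{m+3}$, $m\ge3$.
- (iii) $a^{2^m}=b^4=d^4=1,\ [a,b]=d^2,\ [d,a]=b^2d^2,\ [d,b]=1$; order $2^{m+4}$, $m\ge1$.
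- (iv) $a^4=b^4=d^4=1,\ [a,b]=d^2,\ [d,a]=b^2d^2,\ [d,b]=a^2b^2,\ [a^2,b]=[b^2,a]=1$; order $2^6$.

*Here $|X'|=4$ in (i)–(iii). In (iv), $X'=\Phi(X)$ has order $8$.*

## 3 Some properties of $\mathcal A_t$-groups

The first lemma collects standard facts; compare Janko's lemma [4, Lemma 57.1].

**Lemma 3.1.** *Let $G$ be non-abelian.*

1. *If $x\in Z_2(G)\setminus Z(G)$ and $x^p\in Z(G)$, then $\langle x,y\rangle\in\mathcal A_1$ for all $y\notin C_G(x)$. Such an $x$ exists.*
2. *If $N\trianglelefteq G$ is elementary abelian and $y\notin C_G(N)$, then $\langle y\rangle N$ has a non-abelian subgroup of order at most $p^2o(y)$.*
3. *If $G$ has no non-abelian subgroup of order $p^3$, then $\Omega_1(G)$ is elementary abelian.*

**Proof.** In (1), $[x,y]$ is central of order $p$. For (2), take $\langle x,y\rangle$, where $x\in N$ satisfies $[x,y]\ne1=[x,y,y]$.

For (3), suppose that $H=\langle a,b\rangle$ is a smallest subgroup generated by two non-commuting elements of order $p$. The normal closures of $a$ and $b$ in $H$ are proper and generated by elements of order $p$, so they are abelian. Both contain $[a,b]$, which is therefore central in $H$. Then $|H|=p^3$, a contradiction. □

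**Proof of Theorem C.** Write $Z=Z(G)$. If $H/Z$ is non-abelian, then $H\notin\mathcal A_1$. So $t(G/Z)\le t-1$, and $c(G)\le t+1$ follows by induction. We claim no novelty for this short argument.

If $G$ has a non-abelian subgroup of order $p^3$, then $|G|\le p^{t+2}$ and $|G'|\le p^t$. Otherwise $N=\Omega_1(G')$ is elementary abelian. It contains the derived subgroup of every $\mathcal A_1$-subgroup, so $t(G/N)\le t-1$. Induction gives $\exp(G')\le p^t$.

Take $x$ as in Lemma 3.1(1). Suppose that $o(yZ)^2>|G:Z|$ for all $y\notin C_G(x)$. Then any two of the groups $\langle yZ\rangle$ meet non-trivially, so all of them contain the same subgroup $\langle zZ\rangle$ of order $p$. These elements $y$ generate $G$ and commute with $z$. Hence $z\in Z$, which is absurd. So some $y\notin C_G(x)$ has $o(yZ)^2\le|G:Z|$, and
$$p^{t-1}\ge|G:\langle x,y\rangle Z|\ge|G:Z|^{1/2}/p .$$

For a primitive $p$-th root of unity $\zeta$, the group
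$$W_t=\big(\mathbb Z[\zeta]/(1-\zeta)^{t+1}\big)\rtimes\langle\zeta\rangle$$
has order $p^{t+2}$ and class $t+1$. Its order gives $t(W_t)\le t$, and its class gives $t(W_t)\ge t$. The other two bounds are attained by $\langle a,b\mid a^{p^{t+2}}=b^{p^t}=1,\ a^b=a^{1+p^2}\rangle$, which lies in $\mathcal A_t$ by Lemma 2.2(5). □

**Lemma 3.2.** *Let $G$ be non-abelian. Suppose that $d(G')\le2$, or that $p=2$, $d(G')=3$ and $|G':K(G)|=4$. Then $|G':M'|\le p$ for some maximal subgroup $M$.*

**Proof.** Assume that $|G':M'|\ge p^2$ for all maximal $M$.

Let $p>2$. If $d(G')=2$, choose $M$ with $M'\not\le\Phi(G')$; this is possible because $G/\Phi(G')\notin\mathcal A_1$. If $d(G')=1$, choose any $M$. Then $G'/M'$ is cyclic, contrary to Lemma 2.3 for $G/M'$.

Let $p=2$, $K=K(G)$ and $|G':K|=2^e$. Then $e\le2$ and $|K:\Phi(G')|\le2$. Let $\mathcal M$ be the set of maximal subgroups $M$ with $|G':M'K|\le2$. If $e=1$, then $|\mathcal M|\ge3$. If $e=2$, then $d(G)\ge3$ and $G/K$ has at most one abelian maximal subgroup, so $|\mathcal M|\ge6$. In both cases $|\mathcal M|>2^e$.

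For $M\in\mathcal M$, the elements of $M$ centralize $G'/M'$ and the other elements invert it. So $K\le M'\Phi(G')$, and $G'/M'$ is cyclic. Choose an epimorphism $\lambda_M:G'\to\mathbb Z/4$ that kills $M'$, and put $\varepsilon_M=2\lambda_M$. Then $\lambda_M^y-\lambda_M$ is $0$ for $y\in M$ and is $\varepsilon_M$ for $y\notin M$.

Let $\Lambda=\operatorname{Hom}(G',2\mathbb Z/4\mathbb Z)$. Its subgroup $\Lambda_0$ of $G$-fixed points has order $2^e$ and index at most $2$, and $0\ne\varepsilon_M\in\Lambda_0$. Suppose that $\varepsilon_{M_1}=\varepsilon_{M_2}=\varepsilon$ with $M_1\ne M_2$. Then $\mu=\lambda_{M_1}-\lambda_{M_2}$ lies in $\Lambda$, and $\{\mu^y-\mu\mid y\in G\}=\{0,\varepsilon\}$. Hence $\mu\notin\Lambda_0$ and $[\Lambda,G]=\langle\varepsilon\rangle$.

So $M\mapsto\varepsilon_M$ repeats at most one value. It does not take that value three times, since the sum of two elements of $\Lambda\setminus\Lambda_0$ lies in $\Lambda_0$. Thus $|\mathcal M|\le2^e$, a contradiction. □

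**Corollary 3.3.** *If $G'$ is metacyclic, then $g(G)\le t(G)$.*

**Proof.** With $M$ as in Lemma 3.2, induction gives $g(G)\le g(M)+1\le t(M)+1\le t(G)$. □

**Lemma 3.4.** *Suppose that $G$ has no non-abelian subgroup of order $p^3$. Let $N=\Omega_1(G')$ have order $p^r$, and let $\bar G=G/N$ be non-abelian. Then one of the following holds:*

1. *$t(G)\ge t(\bar G)+r-1$;*
2. *$t(G)=t(\bar G)+r-2$, $p=2$, $r\ge5$, and $\bar G$ contains $Q_8$.*

**Proof.** Let $\bar H=H/N$ be an $\mathcal A_1$-subgroup of $\bar G$ of largest index. If $S$ is an $\mathcal A_1$-subgroup of $H$, then $S'\le N$, and so $SN<H$. Hence
$$|H:S|=|H:SN|\,|N:S\cap N|\ge p^{r-2},$$
and $t(G)\ge t(\bar G)+r-2$. Assume that (1) fails. Then
$$|H:SN|=p\ \text{ and }\ |S\cap N|=p^3\quad\text{for every $\mathcal A_1$-subgroup $S$ of $H$.}\tag{3.1}$$
In particular, if $y\in H$ does not centralize $N$, then $\langle\bar y\rangle$ is maximal in $\bar H$. So the preimage $F$ of $\Phi(\bar H)$ centralizes $N$.

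Let $B=H'N\le F$. Whenever $H=\langle a,b\rangle N$, the element $c=[a,b]$ lies in $G'\setminus N$ and $B=\langle c\rangle N$. Thus $B$ is abelian, $c$ has order $p^2$, and $c^p\in Z(H)$.

*Claim. No $b\in H\setminus F$ centralizes $B$. If $p>2$, no such $b$ centralizes $N$.*

Otherwise choose $a$ with $H=\langle a,b\rangle N$. Then $[a,b^p]=c^p[c,b]^{\binom p2}=c^p$. So $S=\langle a,b^p\rangle$ is an $\mathcal A_1$-group with $S'=\langle c^p\rangle$. By (3.1), $c\in SN$. Hence $S$ contains some $s\in cN$, and $s^p=c^p$. As $|S\cap N|=p^3$, this contradicts Lemma 2.1. The claim is proved.

If $p>2$, then every element of $\bar H\setminus\Phi(\bar H)$ generates a maximal subgroup. This fails for the generator $b$ of $M_p(n,m)$ and of $M_p(n,m,1)$. So $p=2$.

For each $y\in H\setminus F$ the group $\langle y\rangle B$ is non-abelian, and hence maximal in $H$. This forces $H/B\cong C_2^2$ and $|\bar H|=8$. If $\bar H\cong D_8$, then $\bar H$ is generated by involutions, so $H$ centralizes $N$. An element $y$ with $o(\bar y)=4$ then centralizes $B=\langle y^2\rangle N$, against the claim. So $\bar H\cong Q_8$.

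It remains to prove that $r\ge5$. For $y\in\{a,b,ab\}$ we have $y^2\in cN$ and $y^4=c^2$. If $[x,y]=c^2$ with $x\in N$, then $\langle x,y\rangle$ is a metacyclic $\mathcal A_1$-group, contrary to (3.1). So $c^2$ lies in none of $[N,a]$, $[N,b]$, $[N,ab]$. On the other hand,
$$c^2=[a,b^2][c,b]^{-1}\in[N,a][N,b],$$
because $b^2\in a^2N$ and $c\in b^2N$.

Any two of the three subgroups generate $[N,H]$. If $|[N,H]|\le4$, they would be the three subgroups of order $2$ of a four-group containing $c^2$, which is impossible. Hence $|[N,H]|\ge8$. If $r\le4$, then $N$ is a cyclic module of dimension $4$ for the four-group $H/B$, and so is the regular module. Its fixed points, among them $c^2$, then lie in $[N,a]$. This contradiction gives $r\ge5$. □

## 4 The derived subgroup of an $\mathcal A_t$-group

In §4.1 and §4.2 we write $t=t(G)$, $g=g(G)$, $N=\Omega_1(G')$, $|N|=p^r$, $\bar G=G/N$, $\bar t=t(\bar G)$ and $\bar g=g(\bar G)$. Thus $g=\bar g+r$.

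### 4.1 The bound for all primes

**Lemma 4.1.** *Suppose that $g\ge t+2$, or that $p=2$ and $g\ge t+1$. Then every non-abelian subgroup of $G$ has order at least $p^5$, and $N$ is elementary abelian with $r\ge3$. If $\bar G$ is non-abelian, then either $t\ge\bar t+r-1$, or $g=t+1\geq 6$.*

**Proof.** By Corollary 3.3, $G'$ is not metacyclic. If $p=2$, then $|G:G'|\ge8$ by Lemma 2.2(4). In all cases $|G|\ge p^{t+4}$, which gives the first assertion. The second follows from Lemmas 3.1(3) and 2.2(2).

In case (2) of Lemma 3.4 we have $2^{\bar g+3}\le|\bar G|\le2^{\bar t+2}$. Hence $6\le\bar g+r\le\bar t-1+r=t+1$. □

**Theorem 4.2.** *Every $\mathcal A_t$-group satisfies $g\le3t/2$.*

**Proof.** Use induction on $|G|$. The case $t=1$ is clear, and $t+1\le3t/2$ for $t\ge2$. So let $t\ge2$ and $g\ge t+2$.

An $\mathcal A_1$-subgroup $S$ is proper and $N\le\Phi(G)$, so $SN<G$. Thus $p^{t-1}\ge|G:S|\ge p^{r-2}$, and $r<g$. Hence $\bar G$ is non-abelian. By Lemma 4.1,
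$$2g=2\bar g+2r\le3\bar t+3(r-1)\le3t.\qquad\square$$

### 4.2 The bound for $p=2$

**Theorem 4.3.** *If $p=2$ and $t\ge3$, then $g\le3(t-1)/2$.*

**Proof.** Let $G$ be a counterexample of least order. Then $g\ge t+1$, so Lemma 4.1 applies. Also $G'$ is not metacyclic and $|G:G'|\ge8$.

**Case 1.** $\bar G$ is abelian.

Here $r=g\ge4$. Each $\mathcal A_1$-subgroup $S$ satisfies $2^{t-1}\ge|G:SN|\,2^{g-3}$, so $SN$ is maximal in $G$. Hence $d(G)\le3$. If $N$ were central, it would be generated by three commutators. So $N$ is not central, and $\langle y\rangle N$ is maximal for every $y\notin C_G(N)$.

Thus $\bar G$ has type $(2^k,2)$ with $k\ge2$. Write $G=\langle a,b\rangle$ with $b^2\in N$. Then $b$ and $a^2$ centralize $N$. So $N=\langle[a,b],[a,b]^a\rangle$, a contradiction.

From now on $\bar G$ is non-abelian. Since $t+1\le3(t-1)/2$ for $t\ge5$, Lemma 4.1 gives $t\ge\bar t+r-1$. Consequently $\bar g\ge\bar t$. If $\bar t\ge3$, then minimality yields $2g\le3\bar t-3+3(r-1)\le3t-3$. So $\bar t\le2$.

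The group $\bar G$ is not metacyclic. Otherwise $d(G)=2$ and $N\le K(G)$, and $G$ is metacyclic by Lemma 2.2(1).

**Case 2.** $\bar t=1$.

Here $N=K(G)$ and $\bar G=M_2(n,m,1)$. Lift the generators to $a,b$ and put $c=[a,b]$. Since $t\le r$, every $\mathcal A_1$-subgroup $S$ satisfies
$$|\bar G:\bar S|\le4,\quad\text{and}\quad|S\cap N|=8\ \text{ if }\ |\bar G:\bar S|=4.\tag{4.1}$$

*Subcase 2.1.* $N\not\le Z(G)$. If $y\notin C_G(N)$, then $|\bar G:\langle\bar y\rangle|\le4$, so $m=1$ and $o(\bar y)=2^n$. Hence $b$, $c$ and $a^2$ centralize $N$, and $b^2\in N$. It follows that $c^2$ and $[N,a]$ are central, and that $[c,b]=c^2[a,b^2]\in\langle c^2\rangle[N,a]$.

Now $N$ is the normal closure of $c^2,[c,a],[c,b]$. With $z=[c,a,a]$ we get $[N,a]=\langle z\rangle$ and $N=\langle c^2,[c,a],z\rangle$. So $r=3$, $z\ne1$ and $|C_N(a)|=4$. As $[c,a^2]=z$, the group $S=\langle c,a^2\rangle$ lies in $\mathcal A_1$. But $|\bar G:\bar S|=4$ and $S\cap N=\langle c^2,a^{2^n},z\rangle\le C_N(a)$, contrary to (4.1).

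*Subcase 2.2.* $N\le Z(G)$. Now $c^2,[c,a],[c,b]$ generate $N$ and so form a basis. Since $[a,b^2]=c^2[c,b]\ne1$, we have $m\ge2$. Applying (4.1) to $\langle c,b\rangle$ gives $n=m=2$.

Then $\Phi(G)$ is abelian and $W=\Phi(G)/N\cong C_2^3$. Define linear maps $\sigma,\phi_y:W\to N$ by $\sigma(xN)=x^2$ and $\phi_y(xN)=[x,y]$. For $y\in\{a,b,ab\}$, the image of $\phi_y$ contains $[c,y]$ and one of $c^2[c,a]$, $c^2[c,b]$. Hence $\ker\phi_y=\langle y^2N\rangle$.

For $x\in\Phi(G)\setminus\langle y^2\rangle N$, apply (4.1) to $\langle x,y\rangle$. It shows that $x^2,y^4,[x,y]$ are independent. So $\sigma$ is bijective, and the map induced by $\sigma^{-1}\phi_y$ on $W/\langle y^2N\rangle$ has no eigenvalue in $\mathbb F_2$. Its characteristic polynomial is $X^2+X+1$. Therefore $\sigma^{-1}\phi_y$ has trace $1$ for all three $y$. This contradicts $\phi_{ab}=\phi_a+\phi_b$.

**Case 3.** $\bar t=2$ and $\bar g=3$.

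Here $\bar G$ is the group (iv) of Lemma 2.5. We have $t\ge r+1$, and $t\ge r+2$ would give $2g\le3t-3$. So $t=r+1$, and non-abelian subgroups have order at least $2^6$. Since $\exp(G)\le8$, Lemma 3.1(2) shows that $N$ is central.

Lift the generators to $a,b,d$. The second identity in (2.1) gives $[b^2,a]=[d^2,b]$. The first gives $[b^2,a]=[b,a]^2[d^2,b]$. Hence $[b,a]^2=1$ and $[b,a]\in N$, which is false.

**Case 4.** $\bar t=2$ and $\bar g=2$.

From $2(r+2)>3t-3\ge3r$ we get $r=3$, $t=4$ and $g=5$. By minimality and Theorem 4.2, every maximal subgroup $M$ has $|M'|\le8$. Lemma 3.2 then gives $d(G')\ge3$. A non-abelian subgroup of $G$ of order $32$ lies in $\mathcal A_1$, so $G'$ is abelian. Thus $G'\cong C_4^2\times C_2$.

Let $N_0=\Phi(G')$, of index $2$ in $N$. We have $K(G)\le N$, and $K(G)\ne N$ by Lemma 3.2. So $G_3\le N_0$. As $[x^2,y]=[x,y]^2=1$ for $x\in G'$, the group $N_0$ is central, and (2.1) applies.

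The group $\bar G$ is one of (i)–(iii). Lift its generators and put
$$u=[a,b],\qquad v=[a,d],\qquad w=[b,d].$$
Then $N_0=\langle u^2\rangle\times\langle v^2\rangle$ and $N=N_0\times\langle w\rangle$.

*Subcase 4.1.* $|\bar G|\ge2^6$. For $x\in G'$ and $y\in\{b,d\}$, the group $\langle x,y\rangle N_0$ has order at most $32$. Its index is at least $16$, so it is abelian. Thus $b$ and $d$ centralize $G'$. By (2.1), $[w,a]=1$, so $N$ is central.

Now $[d^2,a]=v^2\ne1$, which excludes (ii). In (iii) we have $d^2\equiv u$ and $b^2\equiv uv$ modulo $N$. So $[u,a]=v^2$ and $[a^2,b]=u^2v^2=b^4$. Then $\langle a^2,b\rangle$ is non-abelian of order at most $2^{m+3}$, while $|G|=2^{m+7}$. This contradicts $t=4$.

*Subcase 4.2.* $|\bar G|=2^5$. Write $N_0$ additively, with $U=u^2$, $V=v^2$ and $x_y=[x,y]$. There are $\alpha,\beta,\delta\in\mathbb F_2$ such that, modulo $N_0$,
$$\text{(i)}\ \ a^2\equiv vw^\alpha,\ b^2\equiv uw^\beta,\ d^2\equiv uvw^\delta;\qquad\text{(iii)}\ \ a^2\equiv w^\alpha,\ b^2\equiv uvw^\beta,\ d^2\equiv uw^\delta.$$
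In (iii) we have $\alpha=1$. Otherwise $u_a=U$, and $\langle a,u\rangle N_0$ is non-abelian of order $16$.

The second identity in (2.1) reads
$$(J)\qquad u_d+v_b+w_a=0.$$
The first, applied to a pair $(x,y)$, gives the relation $(xy)$ of Table 1.

| | type (i) | type (iii) |
|---|---|---|
| $(aa)$ | $v_a=\alpha w_a$ | $w_a=0$ |
| $(bb)$ | $u_b=\beta w_b$ | $u_b+v_b=\beta w_b$ |
| $(dd)$ | $u_d+v_d=\delta w_d$ | $u_d=\delta w_d$ |
| $(ab)$ | $v_b+\alpha w_b=U+u_a$ | $w_b=U+u_a$ |
| $(ba)$ | $u_a+\beta w_a=U+u_b$ | $u_a+v_a=U+u_b$ |
| $(ad)$ | $v_d+\alpha w_d=V+v_a$ | $w_d=V+v_a$ |
| $(da)$ | $u_a+v_a+\delta w_a=V+v_d$ | $u_a=V+v_d$ |
| $(bd)$ | $u_d+\beta w_d=w_b$ | $u_d+v_d+\beta w_d=w_b$ |
| $(db)$ | $u_b+v_b+\delta w_b=w_d$ | $u_b+\delta w_b=w_d$ |

*Table 1. The relations in Subcase 4.2.*

In type (i), work modulo $\langle w_b\rangle$. The sum $(ab)+(ba)+(db)$ gives $w_d=\beta w_a$. The sum $(bd)+(db)+(bb)+(J)$ gives $w_a=(1+\beta)w_d$. So $w_a=w_d=0$, and then $v_a=u_b=u_d=v_d=0$. Now $(ad)$, $(da)$ and $(ba)$ give $V=u_a=U=0$ in turn. Hence $N_0=\langle w_b\rangle$, which is false.

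In type (iii),
$$\begin{aligned}(ab)+(ad)+(ba)+(db):&\quad V=(1+\delta)w_b,\\(ab)+(da)+(bd)+(dd):&\quad U+V=(\beta+\delta)w_d,\\(db)+(bb)+(dd)+(J):&\quad(\beta+\delta)w_b=(1+\delta)w_d.\end{aligned}$$
The first two force $\delta=0$ and $\beta=1$. The third then gives $V=U+V$, a final contradiction. □

### 4.3 Groups attaining the bounds

The case $t=1$ is trivial, and the group (iv) settles $p=t=2$. For odd $p$ it suffices to find $G$ with $g(G)=\lfloor3t/2\rfloor$ and $t(G)\le t$, because Theorem 4.2 then forces $t(G)=t$.

**Example 4.4** ($p\ge5$, $t\ge2$). Let $D$ be the quaternion division algebra over $\mathbb Q_p$, with maximal order $\mathcal O$ and uniformizer $\pi$, where $\pi^2=p$. Let $P_i$ be the group of elements of reduced norm $1$ in $1+\pi^i\mathcal O$.

An element of $P_i\setminus P_{i+1}$ has *degree* $i$. It is congruent to $1+\alpha\pi^i$ modulo $\pi^{i+1}$, and $\alpha\in\mathbb F_{p^2}$ is its *coefficient*. Write $\bar\alpha=\alpha^p$. The following facts are standard (see [9]) and follow from $\pi\alpha=\bar\alpha\pi$.

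- Coefficients identify $P_i/P_{i+1}$ with $\mathbb F_{p^2}$ for odd $i$, and with $\{\alpha\mid\bar\alpha=-\alpha\}$ for even $i$.
- Since $p\geq5$, taking $p$-th powers adds $2$ to the degree and preserves the coefficient.
- $[P_i,P_j]\le P_{i+j}$. For odd $i$, the induced bracket of $\alpha$ and $\beta$ is $\alpha\bar\beta-\bar\alpha\beta$ if $j$ is odd, and $-2\alpha\beta$ if $j$ is even.

Let $G=P_1/P_{t+2}$. Then $G'=P_2/P_{t+2}$ has order $p^{\lfloor3t/2\rfloor}$.

Let $S/P_{t+2}$ be a non-abelian subgroup, and let $S_n$ be the image of $S\cap P_n$ in $\mathbb F_{p^2}$. Then $S_n\subseteq S_{n+2}$. Let $i$ and $j$ be the least odd numbers with $S_i\ne0$ and $S_j=\mathbb F_{p^2}$, and let $k$ be the least even number with $S_k\ne0$. Then
$$\log_p|P_1:S|=(i+j+k-4)/2 .$$

Choose $x_1,x_2,x_3\in S$ of degrees $i,j,k$, the first two with independent coefficients. They generate $S$ modulo $P_{t+2}$. The commutators $[x_1,x_2]$ and $[x_1,x_3]$ show that $k\le i+j$ and $j\le i+k$. As $S/P_{t+2}$ is non-abelian, $i+\min(j,k)\le t+1$. Hence $i+j+k\le2t+2$ and $|P_1:S|\le p^{t-1}$.

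**Example 4.5** ($p=3$, $t=2m+e$, $m\ge1$, $e\in\{0,1\}$). Let $R=\mathbb Z[\omega]$, where $\omega$ is a primitive cube root of unity. Put $\pi=1-\omega$ and $k=2m+1+e$. Let $\Delta(a,b)$ be the determinant of $a,b\in R$ in the basis $1,\omega$. Make $E=(R/\pi^kR)\times\mathbb Z/3^m$ into a group by
$$(a,s)(b,s')=(a+b,\ s+s'+\Delta(a,b)),$$
and put $z=(0,1)$. Let $G=E\langle y\rangle$ be the cyclic extension with $(a,s)^y=(\omega a,s)$ and $y^3=z^{-1}$. Then $|G|=3^{3m+2+e}$ and $|G'|=3^{m+k-1}=3^{\lfloor3t/2\rfloor}$.

Let $S\le G$ be non-abelian. If $S\le E$, then $S$ contains $(a,s)$ and $(b,s')$ with $3^m\nmid\Delta(a,b)$. So the image of $S$ in $E/\langle z\rangle$ has index at most $3^{m-1}$. Also $S\cap\langle z\rangle\ne1$. Hence $|G:S|\le3^{2m-1}$.

Let $S\not\le E$. We have $(y(a,s))^3=z^{3s-1-a\bar a}$, and the norm $a\bar a$ is $0$ or $1$ modulo $3$. So $z\in S$. Then $(S\cap E)/\langle z\rangle$ is an ideal $\pi^jR/\pi^kR$. If $j\ge k-1$, then $S\cap E$ is central in $G$ and $S$ is abelian. Hence $|S|\ge3^{m+3}$. In both cases $|G:S|\le3^{t-1}$.

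**Example 4.6** ($p=2$, $t=2m-1+e$, $m\ge2$, $e\in\{0,1\}$). Let
$$E=\langle a,b,z\mid a^{2^m}=b^{2^{m+e}}=z^{2^m}=1,\ [a,b]=z^2,\ [z,a]=[z,b]=1\rangle.$$
Let $G=E\langle y\rangle$ be the cyclic extension with $a^y=a^{-1}$, $b^y=b^{-1}$ and $y^2=z$. Then $|G|=2^{3m+1+e}$, and $G'=\langle a^2,b^2,z^2\rangle$ has order $2^{3m-3+e}=2^{\lfloor3(t-1)/2\rfloor}$.

Let $S\le G$ be non-abelian. If $S\le E$, the determinant argument of Example 4.5 gives $|G:S|\le2\cdot2^{m-2}\cdot2^{m-1}\le 2^{t-1}$.

If $S\not\le E$, then $z\in S$, because $(ya^ib^jz^s)^2=z^{1+2ij+2s}$. The preimage of $\Omega_1(E/\langle z\rangle)$ is central in $G$. So $(S\cap E)/\langle z\rangle$ has an element of order $4$, and $|S|\ge2^{m+3}$. Equality holds for the non-abelian group $\langle y,a^{2^{m-2}}\rangle$. Hence $t(G)=t$.

Theorem A is now proved.

## 5 The number of $\mathcal A_1$-subgroups

For a maximal subgroup $M$ of $G$, put $\beta(G,M)=\alpha_1(G)-\alpha_1(M)$. Berkovich [2] (see also [4, §76]) used this difference to study groups with few $\mathcal A_1$-subgroups. Lemma 5.2(1) goes back to that work. If $d(G)=2$, then
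$$\beta(G,M)=\sum_{L\ne M}\beta(L,\Phi(G)),\tag{5.1}$$
where $L$ runs over the $p$ other maximal subgroups.

### 5.1 The lower bound

**Lemma 5.1.** *Let $X$ have an abelian maximal subgroup $A$, and let $|X'|=p^{j+1}$ with $j\geq0$. Let $\mathcal T$ be the set of subgroups $SZ(X)$, where $S$ is an $\mathcal A_1$-subgroup of $X$.*

1. *Each $T\in\mathcal T$ has $T/Z(X)\cong C_p^2$ and $|X:T|=p^j$. Moreover $\alpha_1(X)=\sum_{T\in\mathcal T}\alpha_1(T)$.*
2. *$|\mathcal T|=p^j$ if $c(X)=j+2$, and $|\mathcal T|\ge p^j(p+1)$ otherwise.*
3. *If $X\notin\mathcal A_1$, then $\alpha_1(X)\ge p$.*

**Proof.** We have $S\not\le A$ and $Z(S)=\Phi(S)\le A$, so $Z(S)\le Z(X)$. Since $|X:Z(X)|=p^{j+2}$, this gives (1).

Let bars denote images modulo $Z(X)$. For $T\in\mathcal T$, the group $\bar T\cap\bar A$ has order $p$ and is central in $\bar X$. Conversely, let $\langle\bar x\rangle\le\bar A\cap Z(\bar X)$ have order $p$. By Lemma 3.1(1), the groups $\langle x,y\rangle Z(X)$ with $y\notin A$ belong to $\mathcal T$. They partition $X\setminus A$, so there are $p^j$ of them.

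By Lemma 2.3, $\bar A\cap Z(\bar X)\cong X'\cap Z(X)$ is elementary abelian. The latter group is the kernel of the map $x\mapsto[x,y]$ on $X'$, which sends $X_i$ onto $X_{i+1}$. So it has order $p$ exactly when $c(X)=j+2$. This proves (2).

The $\mathcal A_1$-subgroups cover $X\setminus A$, and a proper one covers at most a fraction $1/p$ of this set. This proves (3). □

**Lemma 5.2.** *Let $t(G)\ge2$, let $M$ be a maximal subgroup, and put $\Phi=\Phi(G)$.*

1. *$\beta(G,M)\ge p-1$.*
2. *If $d(G)=2$ and $\Phi$ is non-abelian, then at most one maximal subgroup of $G$ is a two-generator group with an abelian maximal subgroup.*
3. *If $d(G)\ge3$ or $\Phi$ is non-abelian, then $\beta(G,M)\ge p^2-1$.*

**Proof.** (1) Take $x$ as in Lemma 3.1(1). The $\mathcal A_1$-subgroups not contained in $M$ cover $G\setminus(M\cup C_G(x))$. This set has at least $|G|(1-1/p)^2$ elements, and each subgroup covers at most $|G|(1-1/p)/p$ of them.

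(2) Let $L_1,L_2$ be two such subgroups, with abelian maximal subgroups $A_1,A_2$. As $L_i\notin\mathcal A_1$, Lemma 2.3 gives $c(L_i)\ge3$ and $A_i\trianglelefteq G$. But $G=A_1A_2\Phi=A_1A_2$ has class at most $2$, a contradiction.

(3) Use induction on $|G|$. First let $d(G)=2$. Every term of (5.1) is at least $p-1$. Suppose that $\beta(L,\Phi)=p-1$. By induction, $d(L)=2$ and $\Phi(L)$ is abelian. By (5.1) for $L$, some maximal subgroup of $L$ is abelian. By (2) this happens for at most one $L$. Hence $\beta(G,M)\ge(p-1)+(p-1)p$.

Now let $d(G)\ge3$. At least $p^2-1$ maximal subgroups $L\ne M$ are non-abelian, and $\beta(G,M)\ge\beta(L,L\cap M)$. By induction we may assume that each of them has $d(L)=2$ and $\Phi(L)$ abelian. Then $d(G)=3$ and $\Phi(L)=\Phi$. If $\Phi$ is central, all these $L$ lie in $\mathcal A_1$ and we are done. So let $C=C_G(\Phi)<G$.

There are $p^2$ subgroups $Y=\langle y\rangle\Phi$ with $y\notin M$. They meet each other and $M$ in the abelian group $\Phi$, so $\beta(G,M)\ge\sum\alpha_1(Y)$. We may therefore assume that two of them lie in $C$. Then $C$ is maximal, and exactly $p^2-p$ of them are non-abelian. By Lemma 5.1(3), it suffices to show that a non-abelian $Y$ is not in $\mathcal A_1$.

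Suppose that it is. Then $Z(Y)$ has index $p$ in $\Phi$, and is central in $G=C\langle y\rangle$. The map $u\mapsto[u,y]Z(Y)$ induces a homomorphism $C/\Phi\to\Phi/Z(Y)$. Hence some $u\in C\setminus\Phi$ has $[u,y]\in Z(G)$, and $[u,y]^p=[u,y^p]=1$.

The non-abelian maximal subgroup $L=\langle u,y\rangle\Phi$ differs from $M$. So $\Phi(L)=\Phi$ and $L=\langle u,y\rangle\in\mathcal A_1$. This is impossible, as $Y<L$. □

**Corollary 5.3.** *If $G\in\mathcal A_t$ and $\Phi(G)\le Z(G)$, then $\alpha_1(G)\ge(t-1)(p^2-1)+1$.*

**Proof.** If $t\ge2$, then $d(G)\ge3$. Apply Lemma 5.2(3) and induction to a maximal subgroup in $\mathcal A_{t-1}$. □

Put $h(t)=(t-2)(p^2-1)+p$. Call an $\mathcal A_3$-group *exceptional* if it has two generators, an abelian Frattini subgroup, and a maximal subgroup of class $3$.

**Theorem 5.4.** *Let $G\in\mathcal A_t$ with $t\ge2$. If $G$ is not exceptional, then $\alpha_1(G)\ge h(t)$. If $G$ is exceptional, then $\alpha_1(G)\ge p^2=h(3)-(p-1)$.*

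**Proof.** For $t=2$ use Lemma 5.2(1). Let $t\ge3$ and argue by induction. Choose a maximal subgroup $M\in\mathcal A_{t-1}$, and put $\beta=\beta(G,M)$ and $\Phi=\Phi(G)$. By induction, $\alpha_1(G)\ge h(t)$ whenever $\beta\ge p^2+p-2$. Note that $p^3-p^2\ge p^2+p-2$.

We need the following observation.

$(*)$ *If $d(G)=2$ and two maximal subgroups satisfy $|L_1'|,|L_2'|\le p^2$, then $K(M)\le Z(G)$.*

Indeed, $M'\le L_1'L_2'$ by Lemma 2.4, and $L_1'L_2'Z(G)/Z(G)$ is central and elementary abelian.

**Case 1.** $d(G)=2$ and $\Phi$ is abelian.

Now $\beta=\sum_{L\ne M}\alpha_1(L)$, and $\alpha_1(L)\ge|L'|/p$ for non-abelian $L$ by Lemma 5.1.

If $c(M)=2$, then $M'$ is elementary abelian and $\Phi(M)\le Z(M)$. Corollary 5.3 and Lemma 5.2(1) give $\alpha_1(G)\ge h(t)$.

If $c(M)\ge4$, then $(*)$ shows that at most one $L$ has $|L'|\le p^2$. So $\beta\ge(p-1)p^2$.

Let $c(M)=3$. By Lemma 2.4, at most one $L$ has $|L'|\le p$. So $\beta\ge p^2-p$. If $t=3$, then $G$ is exceptional and $\alpha_1(G)\ge p^2$. For $t\ge4$ it suffices to prove that
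$$\alpha_1(M)\ge(t-3)(p^2-1)+2p-1.\tag{5.2}$$

Apply Lemma 5.1 to $M$, where $|M'|=p^{j+1}$ and $j\ge1$. Let $S\le M$ be an $\mathcal A_1$-subgroup of index $p^{t-1}$ in $G$, and put $T=SZ(M)$. Then $|T:S|=p^{t-2-j}$. By Corollary 5.3, $\alpha_1(T)\ge(t-2-j)(p^2-1)+1$.

Suppose that $T\trianglelefteq G$. Then $G/T$ is cyclic and $G'\le T\cap\Phi$. Since $|T\cap\Phi:Z(M)|=p$, we get $M'\le K(G)\le Z(M)$, which is false. So $T$ has at least $p$ conjugates, all in $\mathcal T$, and
$$\alpha_1(M)\ge p(t-2-j)(p^2-1)+|\mathcal T|.$$
For $j=1$ we have $|\mathcal T|=p$, and (5.2) follows from $t\ge4$. For $j\ge2$, (5.2) follows from $|\mathcal T|\ge p^j(p+1)\ge(j-1)(p^2-1)+2p-1$.

**Case 2.** $d(G)\ge3$ or $\Phi$ is non-abelian.

Here $\beta\ge p^2-1$, so we may assume that $\alpha_1(M)<h(t-1)$. Then $M$ is exceptional and $\alpha_1(M)\le p^2+p-2$. Let $Q$ be a maximal subgroup of $M$ of class $3$. We show that $\beta\ge p^2+p-2$.

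*Subcase 2.1.* $d(G)\ge3$. Then $d(G)=3$, and $\Phi=\Phi(M)$ is abelian. The elements $y$ with $[\Phi,y]\le Z(G)$ form a subgroup containing $\Phi$. It is proper, because $Q'=[\Phi,Q]$ is not central.

So at least $p^2-p$ of the normal subgroups $Y=\langle y\rangle\Phi$ with $y\notin M$ have $Y'\not\le Z(G)$. Each of these has $|Y'|\ge p^2$ and $\alpha_1(Y)\ge p$. Hence $\beta\ge p^3-p^2$.

*Subcase 2.2.* $d(G)=2$. Every term of (5.1) is at least $p-1$. It suffices to show that at most one term is at most $p$, since then $\beta\ge(p-1)+(p-1)(p+1)$.

Suppose that $\beta(L_i,\Phi)\le p$ for $i=1,2$. By Lemma 5.2(3), $d(L_i)=2$ and $\Phi(L_i)$ is abelian. By (5.1), either $L_i$ has an abelian maximal subgroup, or all its maximal subgroups other than $\Phi$ lie in $\mathcal A_1$. By Lemma 5.2(2) we may assume the latter for $L_1$.

Lemma 2.4 then shows that $\Phi'$ is elementary abelian and central in $L_1$. So $\Phi(\Phi)\le Z(\Phi)$. If $\Phi\notin\mathcal A_1$, then Corollary 5.3 and Lemma 5.2(1) give $\alpha_1(M)\ge p^2+p-1$, which is too large. So $\Phi\in\mathcal A_1$, and $\Phi$ is metacyclic by Lemma 2.2(3).

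If $L_i$ has an abelian maximal subgroup, then $|L_i'|\le p^2$ by Lemma 2.4. Otherwise $L_i\in\mathcal A_2$ and $L_i'\le\Phi$ is metacyclic, so $|L_i'|\le p^2$ by Corollary 3.3. Now $(*)$ gives $Q'\le K(M)\le Z(G)$, contrary to $c(Q)=3$. □

**Example 5.5.** By Lemma 5.1, the group $W_t$ of Section 3 has $\alpha_1(W_t)=p^{t-1}$. This attains the bounds for $t=2$ and $t=3$.

For $t\ge4$, let $G=A\rtimes\langle b\rangle$, where $b^p=1$, $A=\langle a,c\rangle$ is abelian of order $p^{t+1}$, $a^b=ac$, and
$$a^{p^t}=c^p=1,\ \ c^b=ca^{p^{t-1}}\quad(p>2);\qquad c^4=1,\ \ a^{2^{t-1}}=c^2,\ \ c^b=c^{-1}\quad(p=2).$$
The subgroup $\langle b,c\rangle$ is non-abelian of order $p^3$, so $G\in\mathcal A_t$. Also $|G'|=p^2$ and $c(G)=3$. The centre $Z$ has order $p^{t-1}$ and is generated by $(ba^i)^p$ whenever $p\nmid i$.

The set $\mathcal T$ consists of the groups $T_i=\langle ba^i,c\rangle Z$ for $0\le i<p$. Those with $i\ne0$ lie in $\mathcal A_1$. Write $T_0/T_0'=V\times C$, where $V\cong C_p^2$ and $C=Z/T_0'$ is cyclic of order $p^{t-2}$.

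The $\mathcal A_1$-subgroups of $T_0$ correspond to the two-generator subgroups of $V\times C$ that project onto $V$. These correspond to pairs $(C_1,\theta)$ with $C_1\le C$ and $\theta\in\operatorname{Hom}(V,C/C_1)$, subject to $C_1=1$ or $\theta\ne0$. There are $p^2+(t-3)(p^2-1)$ such pairs. Adding the other $p-1$ subgroups gives $\alpha_1(G)=h(t)$.

### 5.2 The upper bound

**Theorem 5.6.** *Put $H(t)=p^{2t+1}/((p-1)(p^2-1))$. Every $\mathcal A_t$-group has $\alpha_1(G)<H(t)$. If $d\ge2$ and $2d+\binom d2\le t+4$, then some $\mathcal A_t$-group has $\alpha_1(G)=(1-p^{-d})(1-p^{1-d})H(t)$.*

**Proof.** An $\mathcal A_1$-subgroup $S$ has $|S|^2(1-p^{-1})(1-p^{-2})$ ordered generating pairs, and $|S|\ge p^{1-t}|G|$. Fewer than $|G|^2$ pairs occur in total, which gives the bound.

Let $F$ be the free group of rank $d$, let $F^*=F'F^p$, and let $P=F/[F^*,F](F^*)^p$. Then $|P|=p^{2d+\binom d2}$. Choose $k$ so that $G=P\times C_p^k$ has order $p^{t+4}$.

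Two elements of $G$ commute unless their images in $P/\Phi(P)$ are independent. In that case they generate $M_p(2,2,1)$, of order $p^5$. So $G\in\mathcal A_t$. The proportion of non-commuting pairs is $(1-p^{-d})(1-p^{1-d})$, and the same count gives $\alpha_1(G)$. □

Letting $d$ grow with $t$ completes the proof of Theorem B. Table 2 displays the extreme values.

| | $t=2$ | $t=3$ | $t=4$ | $t\ge5$ |
|---|---|---|---|---|
| maximum of $g(G)$, $p>2$ | $3$ | $4$ | $6$ | $\lfloor3t/2\rfloor$ |
| maximum of $g(G)$, $p=2$ | $3$ | $3$ | $4$ | $\lfloor3(t-1)/2\rfloor$ |
| minimum of $\alpha_1(G)$ | $p$ | $p^2$ | $2p^2+p-2$ | $(t-2)(p^2-1)+p$ |

*Table 2. Extreme values for $\mathcal A_t$-groups.*
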